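\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{lampe}{Lampe's Problem}
\newtheorem*{kura}{Kuratowski's Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Conc}{Con_c}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\supp}{supp}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\seq}[1]{\langle#1\rangle}

\begin{document}

\title[Algebras with $3$-permutable congruences]{Automorphism groups of algebras with $3$-permutable congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

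\begin{abstract}
We prove that for every modular algebraic lattice $L$ with more than one element and every group $G$, there is an algebra with $3$-permutable congruences whose congruence lattice is isomorphic to $L$ and whose automorphism group is isomorphic to $G$. The same holds for complete modular lattices and infinitary algebras. This solves positively a problem of W.\,A. Lampe from 1973.

On the other hand, the subalgebra lattice cannot be prescribed in addition. For every algebraic lattice $K$, we find a distributive algebraic lattice $D$ such that no algebra with $3$-permutable congruences, congruence lattice $D$, and subalgebra lattice $K$ has a nontrivial automorphism. Both results are obtained by means of semilattice-valued distances.
\end{abstract}

\maketitle

\section*{Introduction}

By a theorem of G. Gr\"atzer and E.\,T. Schmidt \cite{GS}, the congruence lattices of algebras are, up to isomorphism, exactly the algebraic lattices. This result has been strengthened in two directions. The first one is W.\,A. Lampe's \emph{Independence Theorem} \cite{La72}: the congruence lattice, the subalgebra lattice, and the automorphism group of an algebra can be any two nontrivial algebraic lattices and any group.

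The second one concerns the way joins are computed. An algebra has \emph{$3$-permutable congruences} if $\alpha\vee\beta=\alpha\beta\alpha$ for all its congruences $\alpha$ and $\beta$. B. J\'onsson \cite{Jo} proved that this forces the congruence lattice to be modular. Conversely, Gr\"atzer and Lampe \cite{GL} proved that every modular algebraic lattice is the congruence lattice of an algebra with $3$-permutable congruences. Their work also treats complete lattices and infinitary algebras. At the 1973 Houston conference, Lampe asked whether the two directions can be combined as follows, see \cite[p.~629]{Pb}.

\begin{lampe}
Let $L$ be an algebraic \textup(resp., complete\textup) modular lattice and let $G$ be a group. Is there a finitary \textup(resp., infinitary\textup) algebra $A$ with $3$-permutable congruences such that $\Con A\cong L$ and $\Aut A\cong G$?
\end{lampe}

Of course, $L$ must be assumed to have more than one element. We have not found a solution of this problem in the literature. In the present paper we prove that \emph{the answer is positive, in both the finitary and the infinitary case}, see Corollary~\ref{C:Lampe}.

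It is then natural to expect the full Independence Theorem to hold for modular lattices and algebras with $3$-permutable congruences. We prove that \emph{this is false, whatever the prescribed subalgebra lattice and whatever the prescribed nontrivial group}, see Corollary~\ref{C:Dep}. The congruence lattices in our counterexamples are distributive.

Our positive result is proved in the language of semilattice-valued distances, which goes back to \cite{Jo}. Its main ideas are the following.
\begin{itemize}
\item[(1)] Let every nontrivial element of $G$ move every point by the same distance. Then all the operations of the algebra can be taken to preserve distances.
\item[(2)] Adjoin the witnesses of $3$-permutability by whole orbits. The distances between the new orbits are provided by the modular law (Lemma~\ref{L:Cell}).
\end{itemize}
Lemma~\ref{L:Cell} is an equivariant version of J\'onsson's two-point extension. The device of joining two points through three operations, used in Lemma~\ref{L:Link}, comes from \cite{GS}, see also P. Pudl\'ak \cite{Pu}. We carry out all extensions simultaneously, as P. R\r{u}\v{z}i\v{c}ka, J. T\r{u}ma, and F. Wehrung do in \cite[Theorem~7.1]{RTW}. The construction is then monotone, and our algebra is obtained from one of its fixed points.

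The negative result rests on the observation that an automorphism $g$ preserving $\alpha$ turns an $\alpha\beta\alpha$-path from $x$ to $gx$ into a $\beta\alpha$-path from some $z$ to $gz$. If there are few subalgebras, then many such short paths can be moved to a single pair of points. This is excluded by a free set argument, of the kind introduced by Wehrung \cite{We} and applied to permutable congruences in \cite{RTW}.

\section*{Basic concepts}

Algebras are finitary unless stated otherwise. For an algebra $A$, we denote by $\Con A$ its congruence lattice, by $\Conc A$ the semilattice of compact congruences, by $\Sub A$ the lattice of subuniverses, and by $\Aut A$ the automorphism group. We write $\Theta(x,y)$ for the congruence generated by $\seq{x,y}$.

Let $\fm$ be an infinite regular cardinal. An \emph{$\fm$-semilattice} is a poset $S$ in which every subset with less than $\fm$ elements has a join; in particular, $S$ has a zero. An \emph{ideal} of $S$ is a lower subset closed under those joins. The ideals form a complete lattice $\Id S$, in which
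\[
I\vee J=\{s\in S\mid s\leq a\vee b\text{ for some }a\in I\text{ and }b\in J\}.
\]
We identify each element of $S$ with the principal ideal it generates. Every algebraic lattice has the form $\Id S$ with $\fm=\aleph_0$. Every complete lattice $L$ is isomorphic to $\Id L$ as soon as $\fm>|L|$.

A \emph{semilattice} is an $\aleph_0$-semilattice. It is \emph{distributive} if $c\leq a\vee b$ implies that $c=a'\vee b'$ for some $a'\leq a$ and $b'\leq b$. This is equivalent to the distributivity of its ideal lattice.

An \emph{$S$-valued distance} on a set $X$ is a symmetric map $\delta\colon X\times X\to S$ such that $\delta(x,x)=0$ and $\delta(x,z)\leq\delta(x,y)\vee\delta(y,z)$, for all $x,y,z\in X$. Distinct points may be at distance zero. Observe that any two sides of a triangle have the same join.

We shall use the following case of a theorem of C. Kuratowski \cite{Ku}.

\begin{kura}
Let $\Omega$ be a set with at least $\aleph_2$ elements, and let a finite set $F(\{\xi,\eta\})$ be given for all distinct $\xi,\eta\in\Omega$. Then $\Omega$ has a three-element subset $H$ such that $\xi\notin F(H\setminus\{\xi\})$ for each $\xi\in H$.
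\end{kura}

\section{$G$-spaces and their extensions}\label{S:Spaces}

Until the end of Section~\ref{S:Repr}, we fix an infinite regular cardinal $\fm$, an $\fm$-semilattice $S$ such that $\Id S$ is modular, a nonzero element $e\in S$, and a group $G$. For $g,h\in G$, we put $\eps(g,h)=0$ if $g=h$, and $\eps(g,h)=e$ otherwise.

\begin{definition}
A \emph{$G$-space} is a set $X$, endowed with an action of $G$ and a $G$-invariant $S$-valued distance $\delta$, such that the following statements hold for all $x,y\in X$:
\begin{itemize}
\item[(G1)] $\delta(gx,hx)=\eps(g,h)$, for all $g,h\in G$.
\item[(G2)] $e\leq\delta(x,gy)$, for all but finitely many $g\in G$.
\end{itemize}
A \emph{base} of $X$ is a pair $\seq{o,\gamma}$, where $o\in X$ and $\gamma\colon X\to G$ is an equivariant map such that
\[
e\leq\delta(x,go),\quad\text{for all }x\in X\text{ and all }g\neq\gamma(x).
\]
\end{definition}

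Necessarily $\gamma(o)=1$. The group $G$ itself, with left translations and the distance $\eps$, is a $G$-space with base $\seq{1,\mathrm{id}_G}$. If $Y$ is a $G$-space and $n$ is an ordinal with $0<n<\fm$, then $Y^n$ is a $G$-space under the diagonal action and the distance $\delta(w,w')=\bigvee_{i<n}\delta(w_i,w'_i)$.

\begin{definition}
A \emph{piece} over a $G$-space $Z$ is a triple $\seq{P,\pi,\rho}$, where $P$ is a $G$-space, $\pi\colon P\to Z$ is equivariant, $\rho\colon P\to S$ is constant on each orbit, and the following statements hold for all $p,q\in P$:
\begin{itemize}
\item[(P1)] $\rho(p)\leq\rho(q)\vee\delta(p,q)$.
\item[(P2)] $\delta(p,q)\vee\rho(p)\vee\rho(q)=\delta(\pi p,\pi q)\vee\rho(p)\vee\rho(q)$.
\end{itemize}
The \emph{sum} of a family of pieces over $Z$ is their disjoint union, in which each piece keeps its action and its distance, while the distance between points $p$ and $q$ of different pieces is
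\[
\delta^*(p,q)=\rho(p)\vee\rho(q)\vee\delta(\pi p,\pi q).
\]
\end{definition}

We regard $Z$ as a piece over itself, with $\pi=\mathrm{id}_Z$ and $\rho=0$. In a sum that includes this piece, $\pi p$ is a point of $Z$ nearest to $p$, and $\rho(p)$ is its distance to $p$.

\begin{lemma}\label{L:Sum}
Every sum of pieces over a $G$-space $Z$ is a $G$-space. If $Z$ is one of the pieces and $\seq{o,\gamma}$ is a base of $Z$, then $\seq{o,\gamma\circ\pi}$ is a base of the sum.
\end{lemma}

\begin{proof}
The expression $\delta^*(p,q)$ makes sense for all points $p$, $q$ of the sum. It satisfies the triangle inequality, and $\delta\leq\delta^*$ by (P2). We verify that $\delta(p,r)\leq\delta(p,q)\vee\delta(q,r)$. This is clear if the three points lie in one piece. If neither $p$ nor $r$ lies in the piece of $q$, then it follows from the triangle inequality for $\delta^*$. By symmetry, there remains the case where $p$ and $q$ lie in one piece and $r$ in another. Then $\delta^*(p,q)=\delta(p,q)\vee\rho(q)$ by (P1) and (P2), while $\rho(q)\leq\delta^*(q,r)=\delta(q,r)$. Hence
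\[
\delta(p,r)\leq\delta^*(p,q)\vee\delta^*(q,r)=\delta(p,q)\vee\delta(q,r).
\]
Invariance and (G1) are obvious. Both (G2) and the statement about bases follow from the inequality $\delta(p,q)\geq\delta(\pi p,\pi q)$, valid for points of different pieces.
\end{proof}

\section{Two kinds of pieces}\label{S:Pieces}

The pieces of the first kind will provide $3$-permutability. This is the only place where modularity is used.

\begin{lemma}\label{L:Cell}
Let $Z$ be a $G$-space, let $x,y\in Z$, and let $a,b\in S$ with $\delta(x,y)\leq a\vee b$. Put $P=G\times\{0,1\}$, with $G$ acting on the first coordinate, and put
\[
\pi\seq{g,0}=gx,\qquad\pi\seq{g,1}=gy,\qquad\rho\seq{g,i}=a.
\]
Then there is a distance on $P$ that makes $\seq{P,\pi,\rho}$ a piece over $Z$ and satisfies $\delta(\seq{1,0},\seq{1,1})\leq b$. It can be chosen to depend only on $a$, $b$, and the family $\seq{\delta(x,gy)\mid g\in G}$.
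\end{lemma}

\begin{proof}
Put $c_g=\delta(x,gy)$. The triangle with vertices $x$, $gy$, $hy$ shows that
\begin{equation}\label{Eq:c}
c_g\vee c_h=c_g\vee e=c_h\vee e,\quad\text{whenever }g\neq h.
\end{equation}
We compute in $\Id S$. By modularity, $a\vee c_1=a\vee(b\wedge(a\vee c_1))$. Thus there is $d_1\in S$ such that $d_1\leq b$ and $a\vee d_1=a\vee c_1$. Put $t=d_1\vee e$. By \eqref{Eq:c}, we have $a\vee t=a\vee c_g\vee e$ for all $g\in G$. Now define ideals by
\[
I_1=d_1,\qquad I_g=(a\vee c_g)\wedge t\quad\text{for }g\neq1.
\]
All of them lie below $t$. We claim that
\begin{equation}\label{Eq:I}
a\vee I_g=a\vee c_g,\qquad I_g\vee e=t,\qquad I_g\vee I_h=t\quad(h\neq g).
\end{equation}
The first two equations are clear for $g=1$. For $g\neq1$, the modular law gives
\[
a\vee I_g=(a\vee c_g)\wedge(a\vee t)=a\vee c_g,\qquad
I_g\vee e=(a\vee c_g\vee e)\wedge t=t.
\]
In the third equation we may assume that $g\neq1$. Using the modular law, the first equation, and \eqref{Eq:c}, we obtain
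\[
I_g\vee I_h=(a\vee c_g\vee I_h)\wedge t=(a\vee c_g\vee c_h)\wedge t=(a\vee t)\wedge t=t.
\]

Next we replace the ideals $I_g$ by elements of $S$. By (G2), the set $F=\{1\}\cup\{g\in G\mid e\nleq c_g\}$ is finite. If $g\notin F$, then $I_g=t$, and we put $d_g=t$. For $g\in F\setminus\{1\}$, it follows from \eqref{Eq:I} that we can choose $d_g\in I_g$ so large that the finitely many inequalities
\[
c_g\leq a\vee d_g,\qquad t\leq d_g\vee e,\qquad t\leq d_g\vee d_h
\qquad(g,h\in F,\ g\neq h)
\]
hold. Then \eqref{Eq:I} holds throughout $G$ with the elements $d_g$ in place of the ideals $I_g$.

We define a symmetric, invariant map $\delta$ on $P\times P$ by
\[
\delta(\seq{g,i},\seq{h,i})=\eps(g,h),\qquad
\delta(\seq{g,0},\seq{h,1})=d_{g^{-1}h}.
\]
A triangle with distinct vertices, not contained in one orbit, has sides $e$, $d_g$, $d_h$ for some $g\neq h$, and any two of these have join $t$. So $\delta$ is a distance. It satisfies (G1), and it satisfies (G2) because $e\leq d_g$ for $g\notin F$. Finally, (P1) is trivial, and (P2) follows from (G1) in $Z$ and the equations $a\vee d_g=a\vee c_g$.
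\end{proof}

The pieces of the second kind will provide the operations. Let $Y$ be a $G$-space with base $\seq{o,\gamma}$, let $0<n<\fm$, and let $u,v\in Y^n$ satisfy $u_0=v_0=o$. Let $x$ and $y$ be points of a $G$-space $Z$ such that $\delta(x,y)\leq\delta(u,v)$. For $w\in Y^n$, we put
\[
\gamma_w=\gamma(w_0),\qquad U(w)=\delta(w,\gamma_wu),\qquad V(w)=\delta(w,\gamma_wv).
\]
Let $P=Y^n\times\{1,2,3\}$. Each of the three copies of $Y^n$ keeps its action and its distance. The distances between different copies are defined, symmetrically, by
\begin{equation}\label{Eq:Link}
\begin{aligned}
\delta(\seq{w,1},\seq{w',2})&=V(w)\vee V(w')\vee\eps(\gamma_w,\gamma_{w'}),\\
\delta(\seq{w,2},\seq{w',3})&=U(w)\vee U(w')\vee\eps(\gamma_w,\gamma_{w'}),\\
\delta(\seq{w,1},\seq{w',3})&=U(w)\vee V(w')\vee\delta(\gamma_wx,\gamma_{w'}y).
\end{aligned}
\end{equation}
Finally, we put
\begin{align*}
\pi\seq{w,1}&=\gamma_wx,&\pi\seq{w,2}&=\gamma_wx,&\pi\seq{w,3}&=\gamma_wy,\\
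\rho\seq{w,1}&=U(w),&\rho\seq{w,2}&=U(w)\vee V(w),&\rho\seq{w,3}&=V(w).
\end{align*}

\begin{lemma}\label{L:Link}
The triple $\seq{P,\pi,\rho}$ is a piece over $Z$. In any sum that includes $Z$ and $P$,
\begin{equation}\label{Eq:Zero}
\delta(x,\seq{u,1})=\delta(\seq{v,1},\seq{v,2})
=\delta(\seq{u,2},\seq{u,3})=\delta(\seq{v,3},y)=0.
\end{equation}
\end{lemma}

\begin{proof}
The maps $U$ and $V$ are constant on orbits. If $g\neq\gamma_w$, then $e\leq\delta(w_0,go)\leq\delta(w,gu)$. Since $\delta(gu,\gamma_wu)\leq e$, it follows that $U(w)\leq\delta(w,gu)$ for every $g\in G$. Taking $g=\gamma_{w'}$, we get
\begin{equation}\label{Eq:U1}
U(w)\leq U(w')\vee\delta(w,w').
\end{equation}
Furthermore, the triangle inequality and (G1) yield
\begin{equation}\label{Eq:U2}
\delta(w,w')\vee U(w)\vee U(w')=\eps(\gamma_w,\gamma_{w'})\vee U(w)\vee U(w').
\end{equation}
The same statements hold for $V$. Hence, for every $z\in Z$, the space $Y^n$, with the map $w\mapsto\gamma_wz$ and either of the maps $U$ and $V$, is a piece over $Z$. Each line of \eqref{Eq:Link} describes the sum of two such pieces. By Lemma~\ref{L:Sum}, the union of any two of the three copies is a $G$-space.

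To prove that $P$ is a $G$-space, it remains to consider triangles with one vertex in each copy. Put $s=\delta(u,v)$. The triangle with vertices $w$, $\gamma_wu$, $\gamma_wv$ shows that
\begin{equation}\label{Eq:UV}
U(w)\vee V(w)=U(w)\vee s=V(w)\vee s.
\end{equation}
As $\delta(x,y)\leq s$, it follows that
\begin{equation}\label{Eq:Mods}
\delta(\seq{w,i},\seq{w',j})\vee s
=U(w)\vee U(w')\vee\eps(\gamma_w,\gamma_{w'})\vee s,\quad\text{for }i\neq j.
\end{equation}
Thus each side of our triangle lies below the join of $s$ and the two other sides. But by \eqref{Eq:Link}, the join of the two sides meeting at a vertex $\seq{w,i}$ lies above $U(w)\vee V(w)$, and so above $s$. This proves the triangle inequality.

Now we verify (P1) and (P2) for $p=\seq{w,i}$ and $q=\seq{w',j}$. This has already been done if $i=j\neq2$. If $\{i,j\}=\{1,3\}$, then $\delta(p,q)=\delta^*(p,q)$, and both conditions are obvious. So suppose that $2\in\{i,j\}$. By \eqref{Eq:Link} and \eqref{Eq:UV}, both $\rho(p)\vee\rho(q)$ and $\rho(q)\vee\delta(p,q)$ lie above $s$. Hence it suffices to verify (P1) and (P2) after joining each side with $s$. We have
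\[
\rho(p)\vee s=U(w)\vee s,\quad\rho(q)\vee s=U(w')\vee s,\quad
\delta(\pi p,\pi q)\vee s=\eps(\gamma_w,\gamma_{w'})\vee s.
\]
So the two conditions follow from \eqref{Eq:U1} and \eqref{Eq:U2} if $i=j$, and from \eqref{Eq:Mods} if $i\neq j$.

Finally, \eqref{Eq:Zero} holds because $\gamma_u=\gamma_v=1$ and $U(u)=V(v)=0$.
\end{proof}

\section{Representing modular lattices with a prescribed automorphism group}\label{S:Repr}

In this section, every $G$-space comes with a base. We write $Y\leq Y'$ if $Y$ is an invariant subset of $Y'$, the point $o$ is the same in both spaces, and the maps $\delta$ and $\gamma$ of $Y$ are the restrictions of those of $Y'$. The union of a chain for this relation is again a $G$-space with a base. We fix, once and for all, the choices made in Lemma~\ref{L:Cell}.

Given $Y$, we define spaces $Z_0(Y)\leq Z_1(Y)\leq\cdots$, starting with $Z_0(Y)=G$. A \emph{task of level $k$} is either
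\begin{itemize}
\item[---] a tuple $\seq{x,y,a,b}$, where $x,y\in Z_k(Y)$, $a,b\in S$, and $\delta(x,y)\leq a\vee b$; or
\item[---] a tuple $\seq{x,y,n,u,v}$, where $x,y\in Z_k(Y)$, $0<n<\fm$, $u,v\in Y^n$, $u_0=v_0=o$, and $\delta(x,y)\leq\delta(u,v)$.
\end{itemize}
Lemmas~\ref{L:Cell} and~\ref{L:Link} associate with each such task $\tau$ a piece $P_\tau$ over $Z_k(Y)$. We define $Z_{k+1}(Y)$ as the sum of $Z_k(Y)$ and all these pieces, with the base given by Lemma~\ref{L:Sum}. In this sum, the points of $Z_k(Y)$ keep their names, and a point $p$ of $P_\tau$ is named by the formal triple $\seq{k,\tau,p}$. We put $\Phi(Y)=\bigcup_{k<\omega}Z_k(Y)$.

\begin{lemma}\label{L:Fix}
There is a $G$-space $X$, with a base, such that $\Phi(X)=X$.
\end{lemma}

\begin{proof}
Let $Y\leq Y'$, and suppose that $Z_k(Y)\leq Z_k(Y')$. Every task of level $k$ for $Y$ is also one for $Y'$. Its piece for $Y$ is contained in its piece for $Y'$, and the maps $\delta$, $\pi$, $\rho$ agree on it. Hence $Z_{k+1}(Y)\leq Z_{k+1}(Y')$. By induction, $\Phi(Y)\leq\Phi(Y')$.

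Put $Y_0=G$ and $Y_{\nu+1}=\Phi(Y_\nu)$, and take unions at limit ordinals. As $Y_0\leq\Phi(Y_0)$ and $\Phi$ is monotone, this defines an increasing chain. Put $X=\bigcup_{\nu<\fm}Y_\nu$. The name of a point of $Z_{k+1}(X)\setminus Z_k(X)$ involves two points of $Z_k(X)$ and less than $\fm$ points of $X$. Since $\fm$ is regular, we obtain, by induction on $k$, that $Z_k(X)=\bigcup_{\nu<\fm}Z_k(Y_\nu)$. Therefore $\Phi(X)=\bigcup_{\nu<\fm}Y_{\nu+1}=X$.
\end{proof}

\begin{theorem}\label{T:Repr}
Let $\fm$ be an infinite regular cardinal, let $S$ be a nonzero $\fm$-semilattice such that $\Id S$ is modular, and let $G$ be a group. Then there is an algebra $A$, with operations of arity less than $\fm$ and with $3$-permutable congruences, such that $\Con A\cong\Id S$ and $\Aut A\cong G$. Furthermore, $A$ is generated by one element, and every endomorphism of $A$ is an automorphism.
\end{theorem}

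\begin{proof}
Let $X$ be given by Lemma~\ref{L:Fix}. For every $k<\omega$, every task $\tau=\seq{x,y,n,u,v}$ of level $k$ for $X$, and every $i\in\{1,2,3\}$, we define an operation
\[
f^{k,\tau}_i\colon X^n\to X,\qquad w\mapsto\seq{k,\tau,\seq{w,i}}.
\]
These operations are equivariant and preserve distances. Hence they induce operations on the set $A$ obtained from $X$ by identifying points at distance zero. The group $G$ acts on the algebra $A$ by automorphisms, and the action is faithful by (G1). We use the same notation for points, operations, and distances in $X$ and in $A$.

\emph{Congruences.} For every ideal $I$ of $S$, the relation
\[
\theta_I=\{\seq{x,y}\in A\times A\mid\delta(x,y)\in I\}
\]
is a congruence of $A$. For each $a\in S$, the task $\seq{o,o,a,0}$ produces a point at distance $a$ from $o$. Thus $I\mapsto\theta_I$ is an order-embedding.

Let $\theta$ be any congruence of $A$. Consider all pairs $u,v\in X^n$, where $0<n<\fm$, such that $u_0=v_0=o$ and $u_i\mathrel{\theta}v_i$ for all $i<n$. Let $I$ be the set of all elements of $S$ that lie below $\delta(u,v)$ for such a pair. Concatenating tuples shows that $I$ is an ideal, and clearly $\theta\subseteq\theta_I$. Conversely, let $\delta(x,y)\leq\delta(u,v)$ for such a pair. Then $\seq{x,y,n,u,v}$ is a task of some level. Denoting its operations by $f_1$, $f_2$, $f_3$, we obtain from \eqref{Eq:Zero} that, in $A$,
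\[
x=f_1(u)\mathrel{\theta}f_1(v)=f_2(v)\mathrel{\theta}f_2(u)
=f_3(u)\mathrel{\theta}f_3(v)=y.
\]
So $\theta=\theta_I$, and $I\mapsto\theta_I$ is an isomorphism from $\Id S$ onto $\Con A$.

\emph{Joins.} Let $\seq{x,y}\in\theta_I\vee\theta_J=\theta_{I\vee J}$. There are $a\in I$ and $b\in J$ such that $\delta(x,y)\leq a\vee b$. The piece of the task $\seq{x,y,a,b}$ contains points $z$ and $z'$ with $\delta(x,z)=a$, $\delta(z,z')\leq b$, and $\delta(z',y)=a$. Hence $\seq{x,y}\in\theta_I\theta_J\theta_I$.

\emph{Endomorphisms.} For $x\in X$, consider the task $\tau_x=\seq{x,x,1,\seq{o},\seq{o}}$ at a sufficiently high level. Its first operation $f_x$ is unary and satisfies $f_x(o)=x$ in $A$. In particular, $o$ generates $A$. By \eqref{Eq:Link}, the first two operations $f_1$, $f_2$ of $\tau_o$ satisfy
\[
\delta(f_1(w),f_2(w))=\delta(w,\gamma(w)o),\quad\text{for all }w\in X.
\]
So, in $A$, they agree at $o$ and they agree nowhere outside the orbit of $o$. Hence every endomorphism $\varphi$ of $A$ sends $o$ to $go$, for some $g\in G$. It follows that $\varphi(x)=f_x(go)=gx$, for all $x\in A$.
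\end{proof}

Taking $\fm=\aleph_0$ in the algebraic case, and $S=L$ with $\fm>|L|$ in the complete case, we obtain the solution of Lampe's Problem.

\begin{corollary}\label{C:Lampe}
Let $L$ be an algebraic \textup(resp., complete\textup) modular lattice with more than one element and let $G$ be a group. Then there is a finitary \textup(resp., infinitary\textup) algebra $A$ with $3$-permutable congruences such that $\Con A\cong L$ and $\Aut A\cong G$.
\end{corollary}

\section{Distances with values in a free distributive semilattice}\label{S:Free}

From now on, $\fm=\aleph_0$. We shall use a variant of the free distributive extension of M. Plo\v{s}\v{c}ica and J. T\r{u}ma \cite{PT}. We describe it through its two-valued homomorphisms, as these are all that we need.

Let $\Omega$ be a set. We define increasing sets $\Sigma_n$ of \emph{symbols}, together with certain maps $\Sigma_n\to\{0,1\}$ called \emph{valuations}. For a finite set $u$ of symbols, $\varphi(u)$ stands for the join of the values of $\varphi$ on $u$. The set $\Sigma_0$ consists of distinct symbols $\top$, $a_\xi$, $b_\xi$, for $\xi\in\Omega$, and its valuations are the maps satisfying
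\begin{equation}\label{Eq:Val0}
\varphi(a_\xi)\vee\varphi(b_\xi)=\varphi(\top),\quad\text{for all }\xi\in\Omega.
\end{equation}
We obtain $\Sigma_{n+1}$ by adding to $\Sigma_n$ all triples $\seq{u,v,w}$ of finite subsets of $\Sigma_n$ such that $\varphi(w)\leq\varphi(u)\vee\varphi(v)$ for every valuation $\varphi$ on $\Sigma_n$. A valuation on $\Sigma_{n+1}$ is an extension $\varphi$ of a valuation on $\Sigma_n$ such that, for all those triples,
\begin{equation}\label{Eq:Val1}
\varphi\seq{u,v,w}\leq\varphi(u),\qquad
\varphi\seq{u,v,w}\vee\varphi\seq{v,u,w}=\varphi(w).
\end{equation}

Put $\Sigma=\bigcup_{n<\omega}\Sigma_n$. A subset $\Gamma$ of $\Sigma$ is \emph{closed} if it contains $\top$, it contains $a_\xi$ exactly when it contains $b_\xi$, and $\seq{u,v,w}\in\Gamma$ implies that $\seq{v,u,w}\in\Gamma$ and $u\cup v\cup w\subseteq\Gamma$. A \emph{valuation on $\Gamma$} is a map $\Gamma\to\{0,1\}$ that satisfies \eqref{Eq:Val0} and \eqref{Eq:Val1} for the symbols of $\Gamma$. The pointwise join of two valuations on $\Gamma$ is a valuation. For $V\subseteq\Omega$, we denote by $\Sigma(V)$ the closed set of all symbols in whose construction only indices from $V$ occur. Thus $\Sigma(V)\cap\Sigma(W)=\Sigma(V\cap W)$.

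\begin{lemma}\label{L:Ext}
Any nonempty family of valuations on closed sets, any two of which agree on the intersection of their domains, extends to a single valuation on $\Sigma$.
\end{lemma}

\begin{proof}
The union of the family is a valuation $\varphi$ on a closed set $\Gamma$. We give all symbols of $\Sigma_0\setminus\Gamma$ the value $\varphi(\top)$. Once $\varphi$ is defined, and is a valuation, on $\Sigma_n$, we give the new triples of $\Sigma_{n+1}$ outside $\Gamma$ the values
\begin{equation}\label{Eq:Default}
\varphi\seq{u,v,w}=\varphi(u)\wedge\varphi(w).
\end{equation}
Then \eqref{Eq:Val1} holds, because $\varphi(w)\leq\varphi(u)\vee\varphi(v)$.
\end{proof}

For finite $u,v\subseteq\Sigma$, let $u\leq v$ hold if $\varphi(u)\leq\varphi(v)$ for every valuation $\varphi$ on $\Sigma$. We denote the associated poset by $S_\Omega$, and we identify each symbol with the class of its singleton. Then $S_\Omega$ is a semilattice with largest element $\top=a_\xi\vee b_\xi$. For each $c\in S_\Omega$, we fix a finite set $\supp c\subseteq\Omega$ such that $c$ has a representative contained in $\Sigma(\supp c)$. By Lemma~\ref{L:Ext}, a valuation on a closed set $\Gamma$ is well defined, and preserves order and joins, on the elements that have a representative contained in $\Gamma$.

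\begin{lemma}\label{L:Basic}
The following statements hold in $S_\Omega$.
\begin{itemize}
\item[(i)] Let $V\subseteq\Omega$ and $\xi\in\Omega\setminus V$. Every valuation on $\Sigma(V)$ extends to a valuation on $\Sigma$ that vanishes at $a_\xi$, and also to one that vanishes at $b_\xi$. In particular, if $c\neq0$ and $\xi\notin\supp c$, then $c\nleq a_\xi$.
\item[(ii)] No symbol of $\Sigma_0$ other than $a_\xi$ lies below $a_\xi$.
\item[(iii)] If $c\leq d_0\vee d_1$, then there are $c_0\leq d_0$ and $c_1\leq d_1$ such that $c=c_0\vee c_1$ and, for all $i<2$ and all $\xi\in\Omega$,
\[
c_i\leq a_\xi\quad\Longleftrightarrow\quad(c\leq a_\xi\text{ or }d_i\leq a_\xi).
\]
\end{itemize}
\end{lemma}

\begin{proof}
For (i), give one of the symbols $a_\xi$, $b_\xi$ the value $0$ and the other the value of $\top$, and apply Lemma~\ref{L:Ext}.

Let $\varphi_\xi$ be the valuation that sends $a_\xi$ to $0$, sends the rest of $\Sigma_0$ to $1$, and obeys \eqref{Eq:Default} for all triples. Its existence proves (ii). A triple $\seq{u,v,w}$ lies below both $u$ and $w$. Hence, by induction, every symbol at which $\varphi_\xi$ vanishes lies below $a_\xi$. Therefore $c\leq a_\xi$ if and only if $\varphi_\xi(c)=0$.

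For (iii), let $u$, $v$, $w$ represent $d_0$, $d_1$, $c$, respectively. Since every valuation on $\Sigma_n$ extends to $\Sigma$, the triples $c_0=\seq{u,v,w}$ and $c_1=\seq{v,u,w}$ are symbols. They are as required, by \eqref{Eq:Val1} and the preceding paragraph.
\end{proof}

In the following proof, the elements $c_{\xi,\eta}$ are obtained as in \cite[Theorem~2.3]{RTW}. We need the conclusion for arbitrary values of $\delta(y,y')$, and not only for the largest one.

\begin{proposition}\label{P:Mid}
Let $\delta$ be an $S_\Omega$-valued distance on a set $X$, let $y,y'\in X$, and let $\Omega'$ be a subset of $\Omega$ with at least $\aleph_2$ elements. Suppose that for each $\xi\in\Omega'$ there is $y_\xi\in X$ such that $\delta(y,y_\xi)\leq b_\xi$ and $\delta(y_\xi,y')\leq a_\xi$. Then $\delta(y,y')=0$.
\end{proposition}

\begin{proof}
Put $c=\delta(y,y')$ and $c_{\xi,\eta}=\delta(y_\xi,y_\eta)$. Then
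\begin{equation}\label{Eq:Mid}
c_{\xi,\eta}\leq a_\xi\vee a_\eta,\qquad c_{\xi,\eta}\leq b_\xi\vee b_\eta,\qquad
c\leq b_\xi\vee c_{\xi,\eta}\vee a_\eta.
\end{equation}
By Kuratowski's Theorem, $\Omega'\setminus\supp c$ has three distinct elements, which we denote by $0$, $1$, $2$, such that $k\notin\supp c_{i,j}$ whenever $\{i,j,k\}=\{0,1,2\}$. Put $V=\Omega\setminus\{0,1,2\}$.

Suppose that $c\neq0$, and let $\varphi$ be a valuation on $\Sigma(V)$ with $\varphi(c)=1$. For $i<3$, Lemma~\ref{L:Basic}(i) gives valuations $\varphi_i^a$ and $\varphi_i^b$ on $\Sigma(V\cup\{i\})$ that extend $\varphi$ and vanish at $a_i$ and at $b_i$, respectively. For $i<j<3$ and $r,s\in\{a,b\}$, Lemma~\ref{L:Ext} gives a valuation $\varphi_{i,j}^{rs}$ on $\Sigma(V\cup\{i,j\})$ that extends both $\varphi_i^r$ and $\varphi_j^s$. We put
\[
\psi_{0,1}=\varphi_{0,1}^{ab}\vee\varphi_{0,1}^{ba},\qquad
\psi_{0,2}=\varphi_{0,2}^{aa}\vee\varphi_{0,2}^{bb},\qquad
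\psi_{1,2}=\varphi_{1,2}^{aa}\vee\varphi_{1,2}^{bb}.
\]
Any two of these valuations have a common domain of the form $\Sigma(V\cup\{i\})$, on which both are equal to $\varphi_i^a\vee\varphi_i^b$. So they extend to a valuation $\psi$ on $\Sigma$.

By the first two inequalities in \eqref{Eq:Mid}, $\psi(c_{0,2})=\psi(c_{1,2})=0$. As $c_{0,1}\leq c_{0,2}\vee c_{1,2}$, we get $\psi(c_{0,1})=0$. Hence $\varphi_{0,1}^{ba}$ vanishes at $b_0$, $c_{0,1}$, and $a_1$. By the third inequality in \eqref{Eq:Mid}, it vanishes at $c$, which contradicts $\varphi(c)=1$.
\end{proof}

\section{Failure of the Independence Theorem for $3$-permutable congruences}\label{S:Dep}

An automorphism of an algebra need not fix its congruences. So we first modify $S_\Omega$ in such a way that the elements $a_\xi$ can no longer be moved.

Choose bounded chains $B_\xi$, for $\xi\in\Omega$, with pairwise distinct cardinalities, such that every nontrivial interval of each $B_\xi$ is infinite and has more than $|S_\Omega|$ elements. The unit intervals of suitably large ordered fields will do. We put
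\[
T_\Omega=\Bigl\{\seq{c,f}\in S_\Omega\times\prod_{\xi\in\Omega}B_\xi\Bigm|
\text{for all }\xi\in\Omega,\ f(\xi)=0\Leftrightarrow c\leq a_\xi\Bigr\},
\]
ordered componentwise. This is a semilattice under componentwise joins, with largest element $\seq{\top,1}$. The first projection $\mu\colon T_\Omega\to S_\Omega$ preserves finite joins, and it sends only $0$ to $0$. Let $f_\xi$ take the value $0$ at $\xi$ and the value $1$ elsewhere. By Lemma~\ref{L:Basic}(ii), the pairs
\[
\alpha_\xi=\seq{a_\xi,f_\xi},\qquad\beta_\xi=\seq{b_\xi,1}
\]
belong to $T_\Omega$. Their join is the largest element.

\begin{lemma}\label{L:Rigid}
The semilattice $T_\Omega$ is distributive, and each of its automorphisms fixes all the elements $\alpha_\xi$.
\end{lemma}

\begin{proof}
Let $\seq{c,f}\leq\seq{d_0,h_0}\vee\seq{d_1,h_1}$, and let $c_0$, $c_1$ be given by Lemma~\ref{L:Basic}(iii). For $i<2$, the pair $\seq{c_i,f\wedge h_i}$ belongs to $T_\Omega$ and lies below $\seq{d_i,h_i}$. The join of these two pairs is $\seq{c,f}$. So $T_\Omega$ is distributive.

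Denote by $\bar p$ the second coordinate of $p\in T_\Omega$. We claim that $\bar q\leq\bar p$ if and only if the interval $[p,p\vee q]$ has at most $|S_\Omega|$ elements. If $\bar q\leq\bar p$, then all elements of this interval have the same second coordinate. Otherwise $\bar p(\xi)<\bar q(\xi)$ for some $\xi$. Replacing, in $p\vee q$, the value $\bar q(\xi)$ by any $t$ with $\bar p(\xi)<t\leq\bar q(\xi)$, we obtain more than $|S_\Omega|$ elements of the interval. This proves the claim.

Consequently, every automorphism $\sigma$ of $T_\Omega$ induces an automorphism $\bar\sigma$ of the poset $Q=\{\bar p\mid p\in T_\Omega\}$. This poset contains every $f_\xi$, and it contains every $f$ that does not take the value $0$. Hence the elements of $Q$ above a given $f\in Q$ form a chain exactly when $f$ differs from $1$ at no more than one index. The minimal elements of $Q$ with this property are the $f_\xi$, and the chain above $f_\xi$ is isomorphic to $B_\xi$. As these chains have distinct cardinalities, $\bar\sigma$ fixes each $f_\xi$. Finally, $\alpha_\xi$ is the largest $p\in T_\Omega$ with $\bar p=f_\xi$, so $\sigma$ fixes $\alpha_\xi$.
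\end{proof}

\begin{theorem}\label{T:Rigid}
For every cardinal $\kappa$, there is a nontrivial distributive algebraic lattice $D$, with compact unit, that has the following property. If an algebra $A$ has $3$-permutable congruences and at most $\kappa$ one-generated subalgebras, and if $\Con A\cong D$, then $\Aut A$ is trivial.
\end{theorem}

\begin{proof}
We may assume that $\kappa\geq\aleph_1$. Let $\Omega$ be a set of cardinality $\kappa^+$ and put $D=\Id T_\Omega$. Let $A$ be as in the statement. We identify $\Conc A$ with $T_\Omega$, and we put $\delta(x,y)=\mu(\Theta(x,y))$. This is an $S_\Omega$-valued distance on $A$ that vanishes only on the diagonal.

Suppose that $gx\neq x$, for some $g\in\Aut A$ and $x\in A$. By Lemma~\ref{L:Rigid}, $g$ preserves every congruence $\alpha_\xi$. Let $\xi\in\Omega\setminus\supp\delta(x,gx)$. As $\alpha_\xi\vee\beta_\xi$ is the largest congruence, $3$-permutability gives $z_\xi,w_\xi\in A$ such that
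\[
x\mathrel{\alpha_\xi}z_\xi\mathrel{\beta_\xi}w_\xi\mathrel{\alpha_\xi}gx.
\]
Applying $g$ to the first relation, we get $gx\mathrel{\alpha_\xi}gz_\xi$. Therefore,
\begin{equation}\label{Eq:Short}
z_\xi\mathrel{\beta_\xi}w_\xi\mathrel{\alpha_\xi}gz_\xi.
\end{equation}
Moreover, $gz_\xi\neq z_\xi$. Otherwise we would have $x\mathrel{\alpha_\xi}gx$, and so $\delta(x,gx)\leq a_\xi$, contrary to Lemma~\ref{L:Basic}(i).

There is a set $\Omega'$ of $\kappa^+$ such indices for which all the elements $z_\xi$ generate the same subalgebra. Let $y$ be one of these elements, so $gy\neq y$. For each $\xi\in\Omega'$, choose a unary term operation $t_\xi$ with $t_\xi(z_\xi)=y$, and put $y_\xi=t_\xi(w_\xi)$. Since $t_\xi$ commutes with $g$, applying it to \eqref{Eq:Short} yields
\[
y\mathrel{\beta_\xi}y_\xi\mathrel{\alpha_\xi}gy.
\]
Thus $\delta(y,y_\xi)\leq b_\xi$ and $\delta(y_\xi,gy)\leq a_\xi$, for all $\xi\in\Omega'$. By Proposition~\ref{P:Mid}, $\delta(y,gy)=0$, a contradiction.
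\end{proof}

Taking $\kappa=|K|$, we obtain the following.

\begin{corollary}\label{C:Dep}
For every algebraic lattice $K$, there is a nontrivial distributive algebraic lattice $D$ such that every algebra $A$ with $3$-permutable congruences, $\Sub A\cong K$, and $\Con A\cong D$ has a trivial automorphism group.
\end{corollary}

Neither of the first two hypotheses on $A$ can be omitted. By Corollary~\ref{C:Lampe}, every group occurs once the subalgebra lattice is left free. By the Independence Theorem, every group occurs, for nontrivial $K$, once $3$-permutability is dropped.

\section{Open problems}

The lattice $D$ of Theorem~\ref{T:Rigid} is very large. Our proof also depends on the compactness of principal congruences, so it says nothing about infinitary algebras.

\begin{problem}
Is there a nontrivial \emph{finite} modular lattice $L$ such that every algebra with $3$-permutable congruences, congruence lattice $L$, and no proper subalgebra has a trivial automorphism group? Does Corollary~\ref{C:Dep} hold for infinitary algebras, with a suitable complete modular lattice in place of $D$?
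\end{problem}

Lemma~\ref{L:Cell} has no analogue for paths of length two, as not even every distributive algebraic lattice is the congruence lattice of an algebra with permutable congruences \cite{RTW}. This leaves the following question.

\begin{problem}
Let $L$ be the congruence lattice of a nontrivial algebra with permutable congruences. Which groups are automorphism groups of algebras with permutable congruences and congruence lattice $L$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{GL}
G. Gr\"atzer and W.\,A. Lampe, Appendix~7 in G. Gr\"atzer, \emph{Universal Algebra}, second edition, Springer-Verlag, New York, 1979.

\bibitem{GS}
G. Gr\"atzer and E.\,T. Schmidt, \emph{Characterizations of congruence lattices of abstract algebras}, Acta Sci. Math. (Szeged) \textbf{24} (1963), 34--59.

\bibitem{Jo}
B. J\'onsson, \emph{On the representation of lattices}, Math. Scand. \textbf{1} (1953), 193--206.

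\bibitem{Ku}
C. Kuratowski, \emph{Sur une caract\'erisation des alephs}, Fund. Math. \textbf{38} (1951), 14--17.

\bibitem{La72}
W.\,A. Lampe, \emph{The independence of certain related structures of a universal algebra. I--IV}, Algebra Universalis \textbf{2} (1972).

\bibitem{PT}
M. Plo\v{s}\v{c}ica and J. T\r{u}ma, \emph{Uniform refinements in distributive semilattices}, Contributions to General Algebra \textbf{10}, Heyn, Klagenfurt, 1998, 251--262.

\bibitem{Pb}
\emph{Problems}, Proceedings of the University of Houston Lattice Theory Conference (Houston, 1973), 629--632.

\bibitem{Pu}
P. Pudl\'ak, \emph{A new proof of the congruence lattice representation theorem}, Algebra Universalis \textbf{6} (1976), 269--275.

\bibitem{RTW}
P. R\r{u}\v{z}i\v{c}ka, J. T\r{u}ma, and F. Wehrung, \emph{Distributive congruence lattices of congruence-permutable algebras}, J. Algebra \textbf{311} (2007), 96--116.

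\bibitem{We}
F. Wehrung, \emph{Non-measurability properties of interpolation vector spaces}, Israel J. Math. \textbf{103} (1998), 177--206.

\end{thebibliography}

\end{document}
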